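\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}

\begin{document}

\title[A short proof of the Laurent phenomenon]
{Generalized quantum cluster algebras: a short proof of the Laurent phenomenon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bai, Chen, Ding and Xu established the Laurent phenomenon for generalized
quantum cluster algebras. We give a short proof of their theorem, in which all
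divisibility and coprimality arguments are replaced by the inversion of a formal
Laurent series. The same proof shows that every upper bound equals the
generalized quantum upper cluster algebra, with no coprimality hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

The theory of cluster algebras began with the discovery by Fomin and Zelevinsky
\cite{ca1} that each cluster variable is a Laurent polynomial in each cluster.
Berenstein, Fomin and Zelevinsky \cite{bfz} expressed this Laurent phenomenon as
the first of the inclusions
\[
\text{cluster algebra}\subseteq\text{upper cluster algebra}
\subseteq\text{upper bound},
\]
and showed that the second is an equality when all seeds are coprime. For the
generalized cluster algebras of Chekhov and Shapiro, whose exchange relations
may have more than two terms, the corresponding results are in \cite{CS,gsv18}.
For quantum cluster algebras they are due to Berenstein and Zelevinsky
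\cite{BZ2005}.

Bai, Chen, Ding and Xu combined the two generalizations in \cite{BCDX}. In
\cite{BCDX2} they proved the Laurent phenomenon for the resulting algebras. By a
separate argument, and assuming coprimality, they also proved that upper bounds
are invariant under mutation. Generalized quantum cluster algebras have recently
appeared in the work of Huang and Wang \cite{HW} on skein algebras, which
appeals to the proof in \cite{BCDX2} for the Laurent phenomenon.

The general proofs known to us are of three kinds. The induction of \cite{ca1}
compares two Laurent expressions of a cluster variable and shows that their
denominators are coprime. Goodearl and Yakimov \cite{gy} carried it over to
quantum tori, and \cite[Section 3]{BCDX2} adapts their version. The method of
\cite{bfz,BZ2005}, used in \cite[Section 4]{BCDX2}, finds generators for upper
bounds in rank two. In the commutative case, Gross, Hacking and Keel \cite{GHK}
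realize mutations as isomorphisms outside codimension two between blowups of
toric varieties.

In this paper, we deduce both theorems of \cite{BCDX2} from one inclusion
between the quantum tori $\LL(\Sigma)$ of seeds $\Sigma$:
\begin{equation}\label{key}
\LL(\Sigma)\cap\LL(\mu_i\mu_j\Sigma)\subseteq\LL(\mu_i\Sigma)\qquad(i\neq j).
\end{equation}
To prove it, we grade $\LL(\Sigma)$ by the exponent with which a monomial
$q$-commutes with the variable $X_j$. The generators of
$\LL(\mu_i\mu_j\Sigma)$ and their inverses then expand into series with all
terms in $\LL(\mu_i\Sigma)$. For an element of $\LL(\Sigma)$ such a series is
a finite sum, and \eqref{key} follows.

The closest earlier arguments are those of \cite{gy} and
\cite[Section 3]{BCDX2}, which also use leading terms. The four seeds in
\eqref{key}, and the comparison of the two exchange relations in direction $i$,
go back to \cite{ca1}. Expanding mutations in formal series is also a standard
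device; see \cite{FG,DM}. What we add is the choice of grading and its use
through Lemma \ref{series}. All the leading terms become invertible, even when
$b_{ij}=0$. As a result, there are no denominators to clear, no factorizations
in the center of a quantum torus, and no separate cases according to the sign of
$b_{ij}$.

Section 2 contains the definitions. We prove the Laurent phenomenon in
Section 3 and treat upper bounds in Section 4.

\section{Generalized quantum cluster algebras}

We work in the setting of \cite{BCDX,BCDX2}. Fix integers $m\geq n\geq1$ and put
$\kk=\ZZ[q^{\pm\frac12}]$. We write $[1,n]=\{1,\ldots,n\}$, and
$e_1,\ldots,e_m$ for the standard basis of $\ZZ^m$. The $l$-th coordinate of
$c\in\ZZ^m$ is $c_l$, and $[x]_+=\max(x,0)$ is applied to vectors
coordinatewise.

\begin{definition}
A skew-symmetric bilinear form $\Lambda\colon\ZZ^m\times\ZZ^m\to\ZZ$ and an
$m\times n$ integer matrix $\widetilde B=(b_{lk})$ with columns
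$b^1,\ldots,b^n$ are \emph{compatible} if there are positive integers
$\widetilde d_1,\ldots,\widetilde d_n$ such that
\begin{equation}\label{compatible}
\Lambda(b^k,c)=\widetilde d_k\,c_k\qquad(k\in[1,n],\ c\in\ZZ^m).
\end{equation}
\end{definition}

In this case $\widetilde d_ib_{ij}=\Lambda(b^i,b^j)=-\widetilde d_jb_{ji}$ for
$i,j\in[1,n]$. Thus $b_{ii}=0$, and $b_{ij}$, $b_{ji}$ either both vanish or
have opposite signs.

For each $k\in[1,n]$, fix a positive integer $d_k$ such that
$\beta^k:=b^k/d_k$ lies in $\ZZ^m$. Fix also a family
$\mathbf h=(h_{k,r})_{k\in[1,n],\,0\leq r\leq d_k}$ in $\kk$ with $h_{k,0}=1$
and $h_{k,r}=h_{k,d_k-r}$.

\begin{definition}
Let $\F$ be a skew-field containing $\kk$ in its center. A \emph{quantum seed}
$\Sigma=(X,\mathbf h,\Lambda,\widetilde B)$ in $\F$ consists of the above data
and $\kk$-linearly independent elements $X(c)\in\F$, $c\in\ZZ^m$, with
\[
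X(c)X(c')=q^{\frac12\Lambda(c,c')}X(c+c').
\]
Their $\kk$-span is an Ore domain, the \emph{quantum torus} $\LL(\Sigma)$, and
$\F$ is required to be its skew-field of fractions.
\end{definition}

The $\kk$-algebra $\LL(\Sigma)$ is generated by the elements $X_l:=X(e_l)$ and
their inverses. We call $X_l$ a \emph{cluster variable} if $l\leq n$ and a
\emph{frozen variable} if $l>n$.

For $k\in[1,n]$ and $\varepsilon\in\{\pm1\}$, define the linear involution
$E=E_{k,\varepsilon}$ of $\ZZ^m$ by
\[
Ee_k=-e_k+[-\varepsilon b^k]_+,\qquad Ee_l=e_l\quad(l\neq k).
\]

\begin{definition}
The \emph{mutation} $\mu_k\Sigma=(X',\mathbf h,\Lambda',\widetilde B')$ is given
by $\Lambda'(c,c')=\Lambda(Ec,Ec')$, by
\begin{equation}\label{matrix}
(b')^k=-b^k,\qquad
(b')^l=E\bigl(b^l+[\varepsilon b_{kl}]_+b^k\bigr)\quad(l\neq k),
\end{equation}
by $X'_l=X_l$ for $l\neq k$, and by the exchange relation
\[
X'_k=\sum_{r=0}^{d_k}h_{k,r}
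X\bigl(r[\beta^k]_++(d_k-r)[-\beta^k]_+-e_k\bigr).
\]
\end{definition}

The quadruple $\mu_k\Sigma$ is a quantum seed in $\F$, it does not depend on
$\varepsilon$, and $\mu_k\mu_k\Sigma=\Sigma$; see
\cite[Propositions 3.4 and 3.6]{BZ2005} and
\cite[Propositions 3.6 and 3.7]{BCDX}. These facts underlie the next definition,
and they are the only results on cluster algebras that we use.

Since $h_{k,r}=h_{k,d_k-r}$, the exchange relation can be written, for either
sign $\varepsilon$, as
\begin{equation}\label{exchange}
X'_k=\sum_{r=0}^{d_k}h_{k,r}X(Ee_k+r\varepsilon\beta^k).
\end{equation}

\begin{definition}
Write $\Sigma'\sim\Sigma$ if a finite sequence of mutations takes $\Sigma$ to
$\Sigma'$. The \emph{generalized quantum cluster algebra} $\A(\Sigma)$ is the
$\kk$-subalgebra of $\F$ generated by $X_{n+1}^{\pm1},\ldots,X_m^{\pm1}$ and the
cluster variables of all $\Sigma'\sim\Sigma$. The \emph{generalized quantum
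upper cluster algebra} is
\[
\widetilde\U(\Sigma):=\bigcap_{\Sigma'\sim\Sigma}\LL(\Sigma').
\]
\end{definition}

\section{The Laurent Phenomenon}

The goal of this section is the following result, which is
\cite[Theorem 3.1]{BCDX2}.

\begin{theorem}[Laurent phenomenon]\label{laurent}
For every quantum seed $\Sigma$, we have
$\A(\Sigma)\subseteq\widetilde\U(\Sigma)$.
\end{theorem}

We begin with two lemmas. Let $T=\bigoplus_{r\in\ZZ}T_r$ be a graded
$\kk$-algebra which is an Ore domain with skew-field of fractions $\F$, and let
$M$ be any $\kk$-subalgebra of $\F$. Call a nonzero element of $T$
\emph{$M$-monic} if all its homogeneous components belong to $M$ and the lowest
nonzero one is invertible in $M$.

\begin{lemma}\label{series}
If a $\kk$-subalgebra $N\subseteq\F$ is generated by $M$-monic elements and
their inverses, then $T\cap N\subseteq M$.
\end{lemma}

\begin{proof}
For a ring $R$, let $R((t))$ be the ring of formal Laurent series in a central
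variable $t$. By the geometric series, an element whose lowest coefficient is
invertible in $R$ is invertible in $R((t))$. In particular, $\F((t))$ is a
skew-field. Hence the injective $\kk$-algebra homomorphism
\[
\tau\colon T\to\F((t)),\qquad \sum_rf_r\mapsto\sum_rf_rt^r\quad(f_r\in T_r)
\]
extends to $\F$. If $g$ is $M$-monic, then $\tau(g)$ is an invertible element of
$M((t))$. Therefore $\tau(N)\subseteq M((t))$. An element $f\in T\cap N$ is the
sum of the finitely many nonzero coefficients of $\tau(f)$, so $f\in M$.
\end{proof}

For a quantum seed $\Sigma$, an index $i\in[1,n]$ and a sign $\varepsilon$, put
\[
W_{i,\varepsilon}(\Sigma):=
\sum_{r=0}^{d_i}h_{i,r}X(r\varepsilon\beta^i-e_i).
\]

\begin{lemma}\label{generators}
The $\kk$-algebra $\LL(\mu_i\Sigma)$ is generated by
$W_{i,\varepsilon}(\Sigma)$, the $X_l$ with $l\neq i$, and their inverses. It
contains $X(c)$ whenever $c_i\geq0$. In particular, $X(c)$ is invertible in
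$\LL(\mu_i\Sigma)$ whenever $c_i=0$.
\end{lemma}

\begin{proof}
Let $p=[-\varepsilon b^i]_+$. Then $p_i=0$, so $\Lambda(\beta^i,p)=0$ by
\eqref{compatible}. Hence \eqref{exchange} gives
$W_{i,\varepsilon}(\Sigma)X(p)=q^{-\frac12\Lambda(e_i,p)}X'_i$, which proves the
first claim. The exchange relation leading from $\mu_i\Sigma$ back to $\Sigma$
shows that $X_i\in\LL(\mu_i\Sigma)$, which proves the others.
\end{proof}

\begin{proposition}\label{main}
For every quantum seed $\Sigma$ and distinct $i,j\in[1,n]$, we have
\[
\LL(\mu_j\Sigma)\cap\LL(\mu_i\Sigma)\subseteq\LL(\mu_i\mu_j\Sigma).
\]
\end{proposition}

\begin{proof}
The claim is \eqref{key} for the seed $\mu_j\Sigma$. So it suffices to show, for
every $\Sigma$, that $T\cap N\subseteq M$, where
\[
T=\LL(\Sigma),\qquad M=\LL(\mu_i\Sigma),\qquad N=\LL(\mu_i\mu_j\Sigma).
\]
Choose a sign $\varepsilon$ with $\varepsilon b_{ij}\geq0$, and put
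$u=\varepsilon\beta^i$, $v=\varepsilon\beta^j$ and $E=E_{j,\varepsilon}$. Then
$u_i=0$ and $u_j\leq0\leq v_i$, and $u_j\neq0$ implies $v_i\geq1$. Grade $T$ by
\[
\deg X(c)=\varepsilon\Lambda(c,e_j).
\]
By \eqref{compatible}, we have $\deg X(u)=0$ and $\deg X(v)>0$.

Write $\mu_j\Sigma=(X',\mathbf h,\Lambda',\widetilde B')$. By Lemma
\ref{generators}, the algebra $N$ is generated by
\[
X_l\ \ (l\neq i,j),\qquad X'_j,\qquad W':=W_{i,\varepsilon}(\mu_j\Sigma)
\]
and their inverses. By Lemma \ref{series}, it is enough to check that the listed
elements are $M$-monic. This is clear for the $X_l$. Next, \eqref{exchange}
reads
\begin{equation}\label{Xj}
X'_j=X(Ee_j)+\sum_{s=1}^{d_j}h_{j,s}X(Ee_j+sv).
\end{equation}
Here $(Ee_j)_i=[-\varepsilon b_{ij}]_+=0$ and $v_i\geq0$, so $X'_j$ is $M$-monic
by Lemma \ref{generators}.

It remains to consider $W'$. For $c\in\ZZ^m$ with $c_j\geq0$, we have
\begin{equation}\label{expansion}
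X'(c)\in X(Ec)+\sum_{s=1}^{c_jd_j}\kk\,X(Ec+sv).
\end{equation}
Indeed, $X'(c)=X(c)=X(Ec)$ if $c_j=0$. The general case follows by induction on
$c_j$ from \eqref{Xj} and
$X'(c+e_j)=q^{-\frac12\Lambda(Ec,Ee_j)}X'(c)X'_j$.

Since $\varepsilon b_{ji}\leq0$, formula \eqref{matrix} gives $(b')^i=Eb^i$.
Thus $W'=\sum_rh_{i,r}X'(rEu-e_i)$. The vector $c=rEu-e_i$ satisfies
$c_j=-ru_j\geq0$ and $Ec=ru-e_i$, so \eqref{expansion} yields
\begin{equation}\label{Wprime}
W'\in W_{i,\varepsilon}(\Sigma)
+\sum_{r=0}^{d_i}\ \sum_{s=1}^{-ru_jd_j}\kk\,X(ru+sv-e_i).
\end{equation}
The element $W_{i,\varepsilon}(\Sigma)$ is homogeneous of degree
$\deg X(-e_i)$, and it is invertible in $M$ by Lemma \ref{generators}. Every
monomial in the double sum has larger degree. Such a monomial occurs only if
$u_j\neq0$, and then its exponent has $i$-th coordinate $sv_i-1\geq0$. It
therefore lies in $M$, again by Lemma \ref{generators}. Hence $W'$ is
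$M$-monic.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{laurent}}]
The frozen variables and their inverses lie in every $\LL(\Sigma')$ with
$\Sigma'\sim\Sigma$. Let $Z$ be a cluster variable of a seed
$\Sigma_0\sim\Sigma$. We show by induction on $\ell$ that $Z$ lies in the
quantum torus of every seed obtained from $\Sigma_0$ by at most $\ell$
mutations. For $\ell\leq1$, this follows from Lemma \ref{generators}.

For $\ell\geq2$, consider a seed $\mu_i\mu_j\Sigma'$, where $\Sigma'$ is
obtained from $\Sigma_0$ by $\ell-2$ mutations. If $i=j$, this seed is $\Sigma'$
and we are done. Otherwise $Z\in\LL(\mu_j\Sigma')\cap\LL(\mu_i\Sigma')$ by the
induction hypothesis, and Proposition \ref{main} gives
$Z\in\LL(\mu_i\mu_j\Sigma')$.
\end{proof}

\begin{example}[Type $G_2$]
We illustrate \eqref{Wprime} with the seed of \cite[Example 3.6]{BCDX2}. Here
$m=n=2$, $\Lambda(e_1,e_2)=1$, $b^1=(0,-3)$, $b^2=(1,0)$, $(d_1,d_2)=(3,1)$ and
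$h_{1,1}=h_{1,2}=h$. Take $i=1$, $j=2$ and $\varepsilon=1$, so that
$\deg X(c)=c_1$. Then $X'_2=X(0,-1)+X(1,-1)$ and
\begin{align*}
W'={}&X(-1,0)+hX(-1,-1)+hX(-1,-2)+X(-1,-3)\\
&+hX(0,-1)+h(q^{-\frac12}+q^{\frac12})X(0,-2)+(q^{-1}+1+q)X(0,-3)\\
&+hX(1,-2)+(q^{-1}+1+q)X(1,-3)\\
&+X(2,-3).
\end{align*}
The four lines are the homogeneous components of $W'$. The first is
$W_{1,1}(\Sigma)$, which is invertible in $\LL(\mu_1\Sigma)$. The others contain
no negative power of $X_1$.
\end{example}

\section{Upper bounds}

Following \cite{bfz,BCDX2}, the \emph{upper bound} of a quantum seed $\Sigma$ is
\[
\U(\Sigma):=\LL(\Sigma)\cap\bigcap_{i=1}^n\LL(\mu_i\Sigma).
\]
The next result is \cite[Theorem 4.9]{BCDX2} with its coprimality hypotheses
removed.

\begin{theorem}\label{upper}
For every quantum seed $\Sigma$ and every $j\in[1,n]$, we have
\[
\U(\Sigma)=\U(\mu_j\Sigma)=\widetilde\U(\Sigma).
\]
\end{theorem}

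\begin{proof}
By definition, $\U(\Sigma)$ is contained in $\LL(\mu_j\Sigma)$ and in
$\LL(\mu_j\mu_j\Sigma)=\LL(\Sigma)$. By Proposition \ref{main}, it is contained
in $\LL(\mu_i\mu_j\Sigma)$ for all $i\neq j$. Hence
$\U(\Sigma)\subseteq\U(\mu_j\Sigma)$, and equality holds because $\mu_j$ is an
involution. Consequently $\U(\Sigma)=\U(\Sigma')\subseteq\LL(\Sigma')$ for all
$\Sigma'\sim\Sigma$, that is, $\U(\Sigma)\subseteq\widetilde\U(\Sigma)$. The
reverse inclusion is trivial.
\end{proof}

\begin{remark}
Coprimality was assumed in \cite{BCDX2} because, for the generalized cluster
algebras of \cite{gsv18}, it does not follow from $\widetilde B$ having full
rank. In \cite{gsv18}, however, the coefficients of the exchange polynomials
may involve frozen variables. In \cite{BCDX,BCDX2} the coefficients $h_{k,r}$
are scalars. They have degree zero, which is why $W_{i,\varepsilon}(\Sigma)$ is
homogeneous in the proof of Proposition \ref{main} and no further hypothesis is
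needed.
\end{remark}

\end{document}
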